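\documentclass[aps,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dw}{\frac{d\omega}{2\pi}}

\begin{document}

\title{Ultimate estimation precision of a small acceleration for a two-level atom in the electromagnetic vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum Fisher information of the acceleration $a$ for a uniformly accelerated two-level atom coupled to the electromagnetic vacuum. We optimize over all ancillas and adaptive controls, and we make no Born, Markov or rotating-wave approximation. For small $a$ and proper times $a^{-1}\ll T\ll a^{-3}$, the optimum is asymptotic to $(c\,aT)^2$. For unrestricted control we obtain the constant $c$ exactly, at every coupling strength. For control of finite speed we obtain it up to a relative error of the order of the dimensionless coupling. The optimal protocols are Ramsey measurements of the nonthermal radiative shift. The best Markovian protocols for the same atom give only $O(a^2T)$. As a consequence, the time needed to distinguish accelerated from inertial motion falls from order $a^{-4}$ to $2\pi/(ca^2)$, and no strategy is faster.
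\end{abstract}

\maketitle

\section{Introduction}

An atom in uniform acceleration $a$ responds to the Minkowski vacuum as to a bath at temperature $a/2\pi$ \cite{Unruh}. For the electromagnetic field the response also contains a nonthermal term proportional to $a^2$. This term appears in the transition rates \cite{Marzlin,Zhu} and, as Passante showed, in the radiative level shifts \cite{Passante}. Geometric phases \cite{Martin,Hu} and spectral shifts \cite{Arya} have been proposed as signatures of acceleration.

The precision with which $a$ can be inferred is governed by the quantum Fisher information (QFI) \cite{Helstrom,Braunstein}. For scalar fields it was studied in Refs.~\cite{Tian,Zhao,Wang}. Zheng, Yang and Zhao \cite{Zheng} treated the electromagnetic field. Using the master equation of a freely evolving atom, they found that the QFI can pass through a maximum and then settles to a constant. Jin \cite{Jin} optimized the initial state, duration and readout of repeated runs at fixed total time $T$. For small $a$ this gives a QFI of order $a^2T$, so that resolving the acceleration takes a time of order $a^{-4}$. Sekatski and Perarnau-Llobet \cite{Sekatski} bounded the QFI of all adaptive strategies for a given master equation, and showed that the Lamb shift can dominate low-temperature thermometry. For the atom of Refs.~\cite{Zheng,Jin} their bounds are again of order $a^2T$. Outside the Markov approximation, Wu, An and coworkers \cite{Wu1,Wu2} found that a bound state with a zero-temperature reservoir can make the QFI of a reservoir parameter grow as $T^2$. They analyzed specific protocols in rotating-wave models.

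In this work we optimize the QFI over all strategies, starting from the Hamiltonian that underlies Ref.~\cite{Zheng}. We prove that the optimum grows as $a^2T^2$ and determine its coefficient. The upper bound builds on minimization over purifications \cite{Fujiwara,Escher}, and on the idea of absorbing a Hamiltonian term into the phases of the noise operators \cite{Demkowicz,Zhou}. We carry this out for a field with memory. The protocols that reach the bound read out the energy of a dressed state, as in Refs.~\cite{Wu1,Wu2}. Here we must also control the counter-rotating terms and the Unruh noise.

In Sec.~II we describe the open system and the allowed strategies. In Sec.~III we derive the optimal QFI and the shortest detection time, and compare them with the Markovian results. Section~IV contains the conclusion.

\section{Open quantum system and quantum Fisher information}

We set $\hbar$ and the speed of light to one, and write $t\in[0,T]$ for proper time. The atom has excited state $|+\rangle$, ground state $|-\rangle$ and level spacing $\omega_0$. Together with a noiseless ancilla of any finite dimension it forms the probe. The Hamiltonian is
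\begin{equation}
H=H_c(t)+H_F+\sigma_1E .
\end{equation}
Here $H_F$ is the field Hamiltonian, and $E$ is the electric field along the dipole multiplied by the dipole matrix element. The probe Hamiltonian $H_c(t)$ includes the free atomic term and does not depend on $a$.

A \emph{strategy} consists of an ancilla, an initial probe state and a piecewise continuous $H_c(t)$. The field starts in the vacuum, and any measurement may be made on the probe at time $T$. Intermediate measurements and feedback are included by storing the outcomes in the ancilla. For the same reason we may take the initial state to be pure. A strategy has \emph{speed} $\nu$ if
\begin{equation}
\|[H_c(t),\sigma_1]\|\le\nu\qquad\text{for all }t .
\end{equation}
The free atom has speed $\omega_0$. The value $\nu=\infty$ means unrestricted control, including instantaneous gates. We denote by $F_\nu(a,T)$ the supremum of the QFI of the final probe state over strategies of speed $\nu$.

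In the interaction picture, $i\dot U=d_0(t)E(t)U$, where $d_0(t)$ is $\sigma_1$ evolved with $H_c$. The interaction commutes with $d_0(t)$. Hence the Heisenberg dipole $d(t)=U^\dagger(t)d_0(t)U(t)$ obeys $\dot d=U^\dagger\dot d_0U$, and
\begin{equation}\label{dipole}
d(t)^2=1,\qquad\|\dot d(t)\|\le\nu .
\end{equation}

The field is Gaussian, so the probe state depends on it only through
\begin{equation}
W_a(t)=\langle E(t)E(0)\rangle=\int\dw\,G_a(\omega)e^{-i\omega t}.
\end{equation}
We may therefore use the Araki--Woods representation \cite{Araki},
\begin{equation}\label{rep}
E(t)=\int_{-\infty}^{\infty}\dw\,g_a(\omega)e^{-i\omega t}b_\omega+{\rm h.c.},\qquad |g_a|^2=G_a ,
\end{equation}
where $[b_\omega,b^\dagger_{\omega'}]=2\pi\delta(\omega-\omega')$ and the field state is the Fock vacuum $\Omega$. The phase of $g_a$ is arbitrary and may depend on $a$.

Let $\psi=\psi_P\otimes\Omega$ be the initial state. The $n$th term of the Dyson series for $U(t)\psi$ has norm at most $(2T\|g_a\|)^n/\sqrt{n!}$, where $\|g_a\|^2=W_a(0)$. The series thus converges even after multiplication by a power of the number operator, which justifies the operator manipulations below. In particular,
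\begin{equation}\label{J}
\partial_aU(T)\psi=-iU(T)J\psi,\qquad J=\int_0^TU^\dagger(t)\,d_0(t)\,\partial_aE(t)\,U(t)\,dt .
\end{equation}
Tracing out the field cannot increase the QFI $F$, so
\begin{equation}\label{pur}
F\le4\|(J-\lambda)\psi\|^2\qquad\text{for every real }\lambda .
\end{equation}

For lower bounds we use Ramsey protocols with one ancilla qubit whose label $j=0,1$ is conserved. Let $\psi=(\psi_0+\psi_1)/\sqrt2$, where $\psi_j$ is a unit vector with label $j$. For an atomic operator $v$ with $\|v\|\le1$, put $V=|1\rangle\langle0|\otimes v$ and
\begin{equation}
Z_a=\langle U(T)\psi_1,V\,U(T)\psi_0\rangle .
\end{equation}
The observable $e^{i\varphi}V+{\rm h.c.}$ has norm at most one and mean ${\rm Re}(e^{i\varphi}Z_a)$. The final probe states $\rho_a$ therefore satisfy
\begin{equation}\label{ramsey}
F\ge|\partial_aZ_a|^2,\qquad\|\rho_a-\rho_0\|_1\ge|Z_a-Z_0| .
\end{equation}

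\section{Quantum estimation of acceleration}

\subsection{Field correlation function and optimal precision}

On the trajectory $x^0=a^{-1}\sinh at$, $x^1=a^{-1}\cosh at$, the electric field has the spectrum \cite{Zheng}
\begin{equation}\label{G}
G_a(\omega)=\kappa\,\frac{\omega(\omega^2+a^2)}{1-e^{-2\pi\omega/a}}\,\chi(\omega),\qquad\kappa=\frac{\gamma_0}{\omega_0^3},
\end{equation}
where $\gamma_0$ is the spontaneous emission rate. We have inserted a form factor $\chi$, without which neither the exact dynamics nor the Lamb shift is defined. It is any even Schwartz function, independent of $a$, with $0<\chi\le\chi(0)=1$. An example is $\chi=e^{-\omega^2/\Lambda^2}$.

The results involve the constants
\begin{equation}\label{c}
c_\nu=\frac{\kappa}{\pi}\int_0^\infty\frac{\nu\,\chi(x)}{x+\nu}\,dx,\qquad
c_\infty=\frac{\kappa}{\pi}\int_0^\infty\chi(x)\,dx,\qquad
\eta=\frac{\kappa}{2\pi}\int_0^\infty x\chi(x)\,dx .
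\end{equation}
The function $\nu\mapsto c_\nu$ is increasing and concave, with $c_0=0$. The number $\eta$ is the dimensionless coupling.

Until Sec.~III\,F we use units with $\omega_0=1$, and keep $\kappa$, $\chi$ and $\nu$ fixed. Constants $C$ never depend on $a$, $T$ or the strategy.

\begin{theorem}
Let $a\to0$ with $aT\to\infty$ and $a^3T\to0$.

(i) For unrestricted control and every $\kappa>0$,
\begin{equation}
F_\infty(a,T)=[1+o(1)]\,c_\infty^2\,a^2T^2 .
\end{equation}

(ii) For $0<\nu<\infty$,
\begin{equation}
1-40\eta-o(1)\le\frac{\sqrt{F_\nu(a,T)}}{c_\nu\,aT}\le1+o(1).
\end{equation}
The upper bounds do not require $a^3T\to0$. The lower bounds need only one ancilla qubit.
\end{theorem}

We prove the upper bounds in Sec.~III\,B, and the lower bounds in Secs.~III\,C and III\,D.

\subsection{Upper bound for all strategies}

We first define a spectral distribution for the dipole. For finite $\nu$, extend $d(t)$ to the real line by $d(0)e^{\nu t}$ for $t<0$ and $d(T)e^{-\nu(t-T)}$ for $t>T$. For $\nu=\infty$, extend it by zero. Put $T'=T+1/\nu$ and
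\begin{equation}
\hat d(\omega)=\int_{-\infty}^\infty e^{i\omega t}d(t)\,dt,\qquad M(d\omega)=\frac{\hat d(\omega)^\dagger\hat d(\omega)}{T'}\dw .
\end{equation}
Parseval's identity and Eq.~(\ref{dipole}) give $\int M(d\omega)=1$ and, for finite $\nu$, $\int\omega^2M(d\omega)\le\nu^2$. Thus every unit vector defines a probability measure $\langle M(d\omega)\rangle$. Since $x\mapsto c_{\sqrt x}$ is increasing and concave, Jensen's inequality yields
\begin{equation}\label{D}
0\le D\le c_\nu,\qquad\text{where}\quad D=\int c_{|\omega|}\,M(d\omega).
\end{equation}

\begin{lemma}
For every $\epsilon>0$ there is a constant $C$ with the following property. For each $0<a\le1$, the phase in Eq.~(\ref{rep}) can be chosen so that
\begin{equation}\label{lem1}
\big\|[J-aT(D-c_\infty)]\psi\big\|\le(\epsilon+Ca)\,aT+C\sqrt{aT}
\end{equation}
for all $T\ge1$, all strategies of speed $\nu$, and all unit vectors $\psi=\psi_P\otimes\Omega$.
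\end{lemma}

\emph{Proof.} \emph{Step 1: choice of the phase.} Separating the thermal part of Eq.~(\ref{G}), we have
\begin{equation}\label{dG}
\partial_aG_a(\omega)=a\,j(\omega)+\kappa a^2\chi(\omega)\,r(|\omega|/a).
\end{equation}
Here $j(\omega)=2\kappa\omega\chi(\omega)$ for $\omega>0$, and $j=0$ otherwise. Also $r=3n-xn'$ with $n(x)=x(x^2+1)/(e^{2\pi x}-1)$.

Let $\check f(t)=\int\dw f(\omega)e^{-i\omega t}$. It is bounded by a multiple of $\|f\|_1$ and, after two integrations by parts, by a multiple of $t^{-2}$ times the total variation of $f'$. Hence $|\check j(t)|\le C/(1+t^2)$. The transform of the last term of Eq.~(\ref{dG}) is at most $C\min(a^3,a/t^2)$, and so has $L^1$ norm $O(a^2)$.

Define
\begin{equation}
s(\omega)={\rm Im}\int_0^\infty\check j(t)e^{i\omega t}dt=P\!\int_0^\infty\frac{dx}{2\pi}\frac{j(x)}{\omega-x}.
\end{equation}
This function is continuous and vanishes at infinity. For $\omega\le0$ it equals $c_{|\omega|}-c_\infty$. The difference $s(-\omega)-s(\omega)$ vanishes at $0$ and at $\infty$. We can therefore choose a real smooth function $h$, compactly supported in $(0,\infty)$, such that
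\begin{equation}\label{h}
|s(\omega)+h(\omega)-(c_{|\omega|}-c_\infty)|\le\epsilon\qquad\text{for all real }\omega .
\end{equation}

For $a'$ near $a$, take $g_{a'}=\sqrt{G_{a'}}\exp[i(a'-a)\,ah/G_a]$. At $a'=a$ we then have $\partial_aE(t)=B(t)+B^\dagger(t)$, with
\begin{equation}
B(t)=\int\dw\,y(\omega)e^{-i\omega t}b_\omega,\qquad y=\frac{\frac12\partial_aG_a+iah}{\sqrt{G_a}} .
\end{equation}
The commutator $K(t-t')=[B(t),E(t')]$ is the transform of $\frac12\partial_aG_a+iah$. By the estimates above,
\begin{equation}\label{K}
|K(t)|\le\frac{Ca}{1+t^2}.
\end{equation}

To bound $y$, write $G_a=\kappa\chi a^3m(\omega/a)$ with $m(x)=x(x^2+1)/(1-e^{-2\pi x})>0$. Then $(\partial_aG_a)^2/G_a=\kappa\chi a\,(3m-xm')^2/m$. The last ratio is continuous and tends to zero as $x\to\pm\infty$. Moreover, $G_a$ is bounded below on the support of $h$. Therefore
\begin{equation}\label{y}
\sup_\omega\frac{(\partial_aG_a)^2}{G_a}\le Ca,\qquad\sup_\omega|y|^2\le Ca .
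\end{equation}

\emph{Step 2: decomposition of $J$.} Integrating the Heisenberg equation gives
\begin{equation}\label{heis}
U^\dagger(t')B(t)U(t')=B(t)-i\int_0^{t'}K(t-u)\,d(u)\,du .
\end{equation}
In Eq.~(\ref{J}) we place $B^\dagger$ to the left of $d_0$ and $B$ to its right. Using Eq.~(\ref{heis}) with $t'=t$, and $B(t)\psi=0$, we find
\begin{equation}
J\psi=\xi+Q\psi,\qquad\xi=\int_0^TB^\dagger(t)d(t)\psi\,dt,\qquad Q=\int_0^T\!\!\int_0^Tq(t-t')\,d(t)d(t')\,dt\,dt' .
\end{equation}
Here $q(t)=-iK(t)$ for $t>0$, and $q(-t)=\overline{q(t)}$.

\emph{Step 3: the vector $\xi$.} The commutation relations give
\begin{equation}\label{ito}
\|\xi\|^2=\int\dw|y|^2\Big\|\int_0^Te^{i\omega t}d(t)\psi\,dt\Big\|^2+\int_0^T\!\!\int_0^T\langle B(t')d(t)\psi,\,B(t)d(t')\psi\rangle\,dt\,dt' .
\end{equation}
This is the Fock-space form of the Skorokhod isometry \cite{Nualart}. By Parseval's identity and Eq.~(\ref{y}), the first term is at most $CaT$.

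For the second term, note that the left side of Eq.~(\ref{heis}) commutes with $d(t')$. Consequently
\begin{equation}
\|B(t)d(t')\psi\|=\|[B(t),d(t')]\psi\|\le2k(t-t'),\qquad k(x)=\int_x^\infty|K(u)|\,du .
\end{equation}
Equation (\ref{K}) implies $k(x)k(-x)\le Ca^2/(1+|x|)$. The second term is thus at most $Ca^2T\ln(2+T)$. Altogether,
\begin{equation}\label{xi}
\|\xi\|\le C\sqrt{aT}+Ca\sqrt{T\ln(2+T)}\le\epsilon aT+C'\sqrt{aT}.
\end{equation}

\emph{Step 4: the operator $Q$.} Extending both integrals in $Q$ to the real line changes it by at most $4\|q\|_1/\nu=O(a)$ in norm. The extended operator equals $T'\int\hat q(\omega)M(d\omega)$, where
\begin{equation}
\hat q(\omega)=2\,{\rm Im}\int_0^\infty K(t)e^{i\omega t}dt=a[s(\omega)+h(\omega)]+O(a^2)
\end{equation}
uniformly in $\omega$. By Eq.~(\ref{h}), $\|Q-aT(D-c_\infty)\|\le(\epsilon+Ca)aT+Ca$. Combining this with Eq.~(\ref{xi}) and renaming $\epsilon$ proves the lemma. \hfill$\square$

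Now take $\lambda=aT(c_\nu/2-c_\infty)$ in Eq.~(\ref{pur}). Equation (\ref{D}) gives $\|D-c_\nu/2\|\le c_\nu/2$. Hence, for every $\epsilon>0$ there is a constant $C$ such that
\begin{equation}\label{upper}
\sqrt{F_\nu(a,T)}\le(c_\nu+\epsilon+Ca)\,aT+C\sqrt{aT}\qquad(0<a\le1,\ T\ge1).
\end{equation}
This proves the upper bounds in Theorem 1.

\subsection{Attaining the bound with unrestricted control}

Let $|x\rangle$ be the eigenstate of $\sigma_1$ with eigenvalue $1$. Take $\psi_j=|j\rangle|x\rangle\Omega$ and $v=1$. We cancel the free atomic Hamiltonian and apply $\sigma_3$ pulses conditioned on the ancilla. This gives
\[
d_0(t)=\sum_jf_j(t)\,|j\rangle\langle j|\otimes\sigma_1,\qquad f_j(t)=\pm1 .
\]

Each branch produces a coherent state of the field. Thus $\ln Z_a$ and $\partial_a\ln Z_a$ are quadratic forms in $(f_0,f_1)$ with bounded kernels. Such forms converge when the $f_j$ converge weakly in $L^2[0,T]$. By rapid switching we let $f_1\to0$ and $f_0\to f(t)=w(t/T)$. Here $w$ is smooth, compactly supported in $(0,1)$, and takes values in $[0,1]$. In the limit,
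\begin{equation}
Z_a=e^{-\Gamma_a-i\Phi_a},\qquad\Gamma_a+i\Phi_a=\int_0^\infty W_a(u)A(u)\,du,\qquad A(u)=\int f(t)f(t-u)\,dt .
\end{equation}
Since $F_\infty$ is a supremum, the bound (\ref{ramsey}) applies to this limit as well.

The decoherence exponent is $\Gamma_a=\frac12\int\dw G_a|\hat f|^2$. Using $G_a\le C(|\omega|^3+a^3)$ and $\hat f(\omega)=T\hat w(\omega T)$, we obtain
\begin{equation}\label{Gam}
\Gamma_a\le C(T^{-2}+a^3T).
\end{equation}

The phase involves only $G_a(\omega)-G_a(-\omega)=\kappa\omega(\omega^2+a^2)\chi$. Therefore
\begin{equation}
{\rm Im}[W_a(u)-W_0(u)]=\tfrac12a^2\varrho'(u),\qquad\varrho(u)=\frac\kappa\pi\int_0^\infty\chi(\omega)\cos\omega u\,d\omega .
\end{equation}
The function $\varrho$ is Schwartz, with $\varrho(0)=c_\infty$. Also $A(u)=T\|w\|_2^2+O(u^2/T)$. It follows that
\begin{equation}\label{Phi}
\Phi_a-\Phi_0=-\tfrac12a^2\big[c_\infty T\|w\|_2^2+O(1/T)\big],
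\end{equation}
where the bracket does not depend on $a$.

Equations (\ref{ramsey}), (\ref{Gam}) and (\ref{Phi}) give
\[
\sqrt{F_\infty}\ge e^{-\Gamma_a}|\partial_a\Phi_a|=[1-o(1)]\,\|w\|_2^2\,c_\infty aT .
\]
Letting $\|w\|_2\to1$ completes the proof of part (i).

\subsection{Attaining the bound with control of finite speed}

We may assume $\eta<1/40$. The ancilla now switches the level spacing on or off, and no pulses are applied:
\begin{equation}\label{protocol}
H_c=|0\rangle\langle0|\otimes\frac\nu2\sigma_3,\qquad\psi_0=|0\rangle|-\rangle\Omega,\qquad\psi_1=|1\rangle|x\rangle\Omega,\qquad v=|x\rangle\langle-| .
\end{equation}
This strategy has speed $\nu$. Branch 0 is a spin-boson system at the Unruh temperature. We first show that it stays close to its initial state.

\begin{lemma}
If $a\to0$ and $a^3T\to0$, then $|\langle\psi_0,U(t)\psi_0\rangle|\ge1-2\eta-o(1)$ uniformly for $t\le T$.
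\end{lemma}

\emph{Proof.} Take $g=\sqrt{G_a}$. Split $E=E_>+E_<$ into the modes with $\omega\ge a$ and those with $\omega<a$. Put
\begin{equation}
H_>=\frac\nu2\sigma_3+\int_a^\infty\dw\,\omega\,b_\omega^\dagger b_\omega+\sigma_1E_>(0),\qquad\eta_a=\int_a^\infty\dw\frac{G_a}{\omega^2},\qquad e_a=\int_a^\infty\dw\frac{G_a}{\omega}.
\end{equation}
Note that $\eta_a\to\eta$.

A spin-boson Hamiltonian whose boson frequencies are bounded below by a positive number, and whose coupling function is square integrable, has a ground state at every coupling (Ref.~\cite{Arai}; Theorem D.1 of Ref.~\cite{Hasler}). Let $\Psi$ be a normalized ground state of $H_>$, with energy $e$. We choose it to have definite parity $\Pi=-\sigma_3(-1)^N$, where $N$ counts the bosons with $\omega\ge a$.

The last two terms of $H_>$ are together at least $-e_a$. The displaced trial state
\[
\exp\Big[-\sigma_1\int_a^\infty\dw\frac g\omega(b_\omega^\dagger-b_\omega)\Big]|-\rangle\Omega
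\]
has energy $-e_a-\frac\nu2e^{-2\eta_a}$. With $P_+=|+\rangle\langle+|$, these two facts imply
\begin{equation}\label{gap}
H_>-e\ge\nu(P_+-\eta_a).
\end{equation}

For $z>0$ let $u_z=(H_>-e+z)^{-1}\sigma_1\Psi$. The pull-through relation $b_\omega H_>=(H_>+\omega)b_\omega+g\sigma_1$ yields
\begin{equation}\label{pull}
b_\omega\Psi=-g(\omega)u_\omega,\qquad b_\omega u_z=-g(\omega)\,(H_>-e+z+\omega)^{-1}\sigma_1(u_\omega+u_z).
\end{equation}
The first identity gives $\langle N\rangle_\Psi\le\eta_a$, and Eq.~(\ref{gap}) gives $\langle P_+\rangle_\Psi\le\eta_a$. So $\Psi$ overlaps $|-\rangle\Omega$ and has $\Pi=1$. In this sector $|-\rangle\Omega$ is the only state without bosons. Its squared overlap with $\Psi$ is therefore at least $1-\eta_a$.

For $z\le a\le\omega$ we have $\|u_\omega\|\le\|u_z\|$. The second identity in Eq.~(\ref{pull}) then gives $\langle u_z,Nu_z\rangle\le4\eta_a\|u_z\|^2$. The vector $u_z$ has $\Pi=-1$, and $P_+\ge1-N$ in that sector. By Eq.~(\ref{gap}),
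\begin{equation}
\|u_z\|\ge\langle u_z,(H_>-e+z)u_z\rangle\ge\nu(1-5\eta_a)\|u_z\|^2 .
\end{equation}
By the spectral theorem, $u=\lim_{z\to0}u_z$ exists and solves $(H_>-e)u=\sigma_1\Psi$. Its norm is at most $1/[\nu(1-5\eta_a)]$, which stays bounded as $a\to0$.

We now restore the remaining modes, whose vacuum we call $\Omega_<$. Let $\mathcal U(t)$ be the propagator of $H_>-e+\sigma_1E_<(t)$. It gives the same survival amplitude of $|-\rangle\Omega$ as $U(t)$, up to a phase. The vector $\phi(t)=\Psi\otimes\Omega_<-u\otimes E_<(t)\Omega_<$ satisfies
\begin{equation}
[i\partial_t-H_>+e-\sigma_1E_<(t)]\phi=-i\,u\otimes\dot E_<\Omega_<+\sigma_1u\otimes E_<^2\Omega_< .
\end{equation}
From $G_a\le\kappa a^3m(\omega/a)$, the norms of $E_<\Omega_<$, $\dot E_<\Omega_<$ and $E_<^2\Omega_<$ are $O(a^2)$, $O(a^3)$ and $O(a^4)$, respectively. Duhamel's formula gives
\begin{equation}
\|(\mathcal U(t)-1)\Psi\otimes\Omega_<\|\le C(a^2+a^3T)=o(1).
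\end{equation}
Finally, decompose $|-\rangle\Omega$ into its component along $\Psi\otimes\Omega_<$ and the orthogonal remainder. The cross terms in the survival amplitude are $o(1)$. Its modulus is therefore at least $(1-\eta_a)-\eta_a-o(1)$. \hfill$\square$

In the rest of this subsection, terms $o(1)$ are omitted from the inequalities.

\emph{Visibility.} In branch 1 the field ends in a coherent state. Its overlap with $\Omega$ has modulus $e^{-\Gamma}$, where
\[
\Gamma=2\int\dw\,G_a\frac{\sin^2(\omega T/2)}{\omega^2}\le2\eta_a+Ca^3T .
\]
The number $Z_a$ is the scalar product of two field vectors of norm at most one. By this estimate and Lemma 2, each has overlap at least $1-2\eta$ in modulus with $\Omega$. Hence
\begin{equation}\label{vis}
|Z_a|\ge2(1-2\eta)^2-1\ge1-8\eta .
\end{equation}

\emph{The operator $D$ in the two branches.} In branch 1 the dipole is constant on $[0,T]$. The measure $\langle M(d\omega)\rangle_{\psi_1}$ thus has second moment $\nu/T'\to0$. By Jensen's inequality and Eq.~(\ref{D}), $\|D\psi_1\|\to0$.

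In branch 0 we have $i\,d\,\dot d=\nu\,U^\dagger\sigma_3U$. Lemma 2 bounds the excitation probability by $4\eta$. The contributions of the two exponential tails of $d$ to $\int d\,\dot d\,dt$ cancel. So $\mu(d\omega)=\langle M(d\omega)\rangle_{\psi_0}$ obeys
\begin{equation}
\int|\omega|\,d\mu\ge-\int\omega\,d\mu=-\frac{\nu}{T'}\int_0^T\langle\sigma_3(t)\rangle\,dt\ge\nu(1-8\eta).
\end{equation}
Since $\int\omega^2d\mu\le\nu^2$, the Cauchy--Schwarz inequality gives, for $x>0$,
\begin{equation}
\int\frac{|\omega|}{x+|\omega|}\,d\mu\ge\frac{(\int|\omega|\,d\mu)^2}{\int|\omega|(x+|\omega|)\,d\mu}\ge(1-16\eta)\frac{\nu}{x+\nu}.
\end{equation}
Multiply by $\kappa\chi(x)/\pi$ and integrate over $x$. The operator $\Delta=1-D/c_\nu$, which lies between $0$ and $1$, then satisfies
\begin{equation}
\|\Delta\psi_0\|^2\le\langle\psi_0,\Delta\psi_0\rangle\le16\eta .
\end{equation}

\emph{The signal.} Put $V_H=U^\dagger(T)VU(T)$ and $\zeta=V_H^\dagger\psi_1$. Equation (\ref{J}) and Lemma 1, with $\epsilon$ arbitrarily small, give
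\begin{equation}
\partial_aZ_a=i\langle J\psi_1,V_H\psi_0\rangle-i\langle\psi_1,V_HJ\psi_0\rangle=-ic_\nu aT\big[Z_a-\langle\zeta,\Delta\psi_0\rangle+o(1)\big].
\end{equation}
The terms containing $c_\infty$ have canceled. We have $\|\zeta\|\le1$ and $\langle\zeta,\psi_0\rangle=Z_a$. By Eq.~(\ref{vis}), the part of $\zeta$ orthogonal to $\psi_0$ has squared norm at most $16\eta$. Hence $|\langle\zeta,\Delta\psi_0\rangle|\le16\eta+16\eta$, and
\begin{equation}\label{ode}
|\partial_aZ_a+ic_\nu aT\,Z_a|\le32\eta\,c_\nu aT .
\end{equation}
Equations (\ref{ramsey}), (\ref{vis}) and (\ref{ode}) give $\sqrt{F_\nu}\ge(1-40\eta)c_\nu aT$. This completes the proof of Theorem 1.

\subsection{Time needed to detect the acceleration}

Suppose that the atom is either inertial or has acceleration $a$, with equal probabilities. Let $P_\nu(a,T)$ be the infimum of the error probability of a single experiment, over strategies of speed $\nu$.

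\begin{theorem}
Fix $0<\Theta\le\pi/2$, and let $a\to0$ with $T=4\Theta/(c_\nu a^2)$. For $\nu=\infty$ and every $\kappa>0$,
\begin{equation}
P_\infty(a,T)\to\tfrac12(1-\sin\Theta).
\end{equation}
For finite $\nu$, every limit point of $P_\nu$ lies between $\frac12(1-\sin\Theta)$ and $\frac12(1-\sin\Theta)+30\eta$.
\end{theorem}

\emph{Proof.} For a given strategy the least error is $\frac12-\frac14\|\rho_a-\rho_0\|_1$ \cite{Helstrom}. The trace distance $\frac12\|\rho_a-\rho_0\|_1$ is at most the sine of the Bures angle \cite{Fuchs}. That angle is at most the length $\frac12\int_0^a\sqrt{F(a')}\,da'$ of the path $\rho_{a'}$ \cite{Braunstein}. The path is continuous at $a'=0$ because $\sqrt{G_{a'}}\to\sqrt{G_0}$ in $L^2$. By Eq.~(\ref{upper}), its length is at most
\[
\tfrac14(c_\nu+\epsilon)a^2T+O\big(a^3T+\sqrt{a^3T}\big).
\]
Here $a^3T\to0$ and $\epsilon$ is arbitrary. This proves the lower bound on the error for every $\nu$.

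For $\nu=\infty$, Eqs.~(\ref{Gam}) and (\ref{Phi}) give $|Z_a-Z_0|\to2\sin(\Theta\|w\|_2^2)$. We apply Eq.~(\ref{ramsey}) and let $\|w\|_2\to1$.

For finite $\nu$ we may assume $\eta<1/40$, since $P_\nu\le1/2$. We use the protocol (\ref{protocol}). For fixed $\delta>0$, Eqs.~(\ref{vis}) and (\ref{ode}) hold uniformly for $a'\in[\delta a,a]$. By Eqs.~(\ref{ramsey}) and (\ref{upper}), $Z_{a'}$ varies by at most $O(\delta^2)+o(1)$ on $[0,\delta a]$. Integrating Eq.~(\ref{ode}) and letting $\delta\to0$, we find
\[
|Z_a-e^{-2i\Theta}Z_0|\le64\eta\Theta+o(1),\qquad|Z_0|\ge1-8\eta-o(1).
\]
Therefore
\[
\tfrac12|Z_a-Z_0|\ge(1-8\eta)\sin\Theta-32\eta\Theta-o(1)\ge\sin\Theta-60\eta-o(1),
\]
and Eq.~(\ref{ramsey}) gives the claim. \hfill$\square$

With unrestricted control, the shortest time for an asymptotically error-free decision is thus $2\pi/(c_\infty a^2)$. With speed $\nu$, the time $2\pi/(c_\nu a^2)$ is necessary for such a decision, and it suffices for an error of at most $30\eta+o(1)$.

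\subsection{Comparison with Markovian protocols}

We restore $\omega_0$ and put $X=a/\omega_0$, $\tilde\tau=\gamma_0T$ and $F_X=\omega_0^2F$. We take $X\ll1$ and $\omega_0$ far below the cutoff $\Lambda$.

For an atom prepared in $|+\rangle$, the solution of Ref.~\cite{Zheng} gives $F_X\simeq4X^2\tilde\tau^2/(e^{\tilde\tau}-1)$ at fixed $\tilde\tau$. Short repeated runs \cite{Jin} raise this to $4X^2\tilde\tau$.

This rate is optimal for that master equation when the dependence of the Lamb shift on $a$ is neglected. Indeed, Ref.~\cite{Sekatski} proves that every adaptive strategy then obeys $F\le T\max_\omega(\partial_aG_a)^2/G_a$, where $\omega$ runs over the transition frequencies of the probe. For the bare atom these are $\pm\omega_0$. Keeping the Lamb shift of the bare atom changes only the prefactor, because its derivative is $O(a)$ and can be absorbed into the phase of the decay operator \cite{Demkowicz,Zhou,Sekatski}. If the probe Hamiltonian is arbitrary and the Lamb shift is neglected, the same bound and Eq.~(\ref{y}) give $F=O(aT)$.

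For the protocol (\ref{protocol}), take $\nu=\omega_0$, so that the dipole moves no faster than in the free atom. Then
\begin{equation}
c_{\omega_0}=\frac{\gamma_0L}{\pi\omega_0^2},\qquad L=\int_0^\infty\frac{\chi(x)\,dx}{x+\omega_0}=\ln\frac{\Lambda}{\omega_0}+O(1).
\end{equation}
The coefficient of the logarithm does not depend on the shape of the cutoff. For the Gaussian cutoff, $\eta=\alpha(r\Lambda)^2/3\pi$, where $\alpha$ is the fine-structure constant and $r$ is the dipole length. With $\Lambda=1/r$, the margin $40\eta$ in Theorem 1 is about $3\%$.

The table summarizes the comparison. The Markovian detection times follow from the path-length argument of Sec.~III\,E.

\begin{center}
\begin{tabular}{lcc}
\hline
Protocol & $F_X$ & Detection time $\gamma_0T$\\
\hline
One free decay \cite{Zheng} & $4X^2\tilde\tau^2/(e^{\tilde\tau}-1)$ & ---\\
Markovian optimum, spacing $\omega_0$ \cite{Jin,Sekatski} & $O(X^2\tilde\tau)$ & $\gtrsim X^{-4}$\\
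Markovian optimum, any spacing, no Lamb shift \cite{Sekatski} & $O(X\tilde\tau)$ & $\gtrsim X^{-3}$\\
Theorems 1 and 2, $\nu=\omega_0$, up to $O(\eta)$ & $(L/\pi)^2X^2\tilde\tau^2$ & $2\pi^2/(LX^2)$\\
\hline
\end{tabular}
\end{center}

The gain over the Markovian optimum at spacing $\omega_0$ is of order $\tilde\tau$, which is $X^{-2}$ at the detection time. It arises because neither branch of the protocol can decay, while the radiative shifts of the two branches depend differently on $a^2$. The remaining dephasing has the rate $G_a(0)/2=\kappa a^3/4\pi$. Our time window ends before this dephasing acts, so there is no conflict with the linear growth that Ref.~\cite{Sekatski} proves for a fixed master equation at long times.

\section{Conclusion}

We have optimized the QFI of a small acceleration over all strategies for a two-level atom in the electromagnetic vacuum, using the exact dynamics. In the window $a^{-1}\ll T\ll a^{-3}$, the optimum is asymptotic to $(c_\infty aT)^2$ for unrestricted control, at any coupling. For control of speed $\nu$ it is $(c_\nu aT)^2$, up to a relative error $O(\eta)$. One ancilla qubit suffices in both cases. The detection time scales as $a^{-2}$ instead of $a^{-4}$, and this scaling is optimal.

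These results concern the two-level dipole model, with an ideal ancilla and a known form factor that does not depend on $a$. The constant $c_\infty$ is proportional to the cutoff, whereas $c_{\omega_0}$ depends on it only logarithmically, as the ordinary Lamb shift does. The signal comes from the nonthermal term of the field correlation, so the protocols measure acceleration and do not test the thermality of the Unruh bath. The exact constant at finite $\nu$ and finite $\eta$ remains open. So does the optimum for $T\gtrsim a^{-3}$, where the upper bound (\ref{upper}) still holds.

\begin{thebibliography}{99}
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{Marzlin} K.-P. Marzlin and J. Audretsch, arXiv:gr-qc/9707058.
\bibitem{Zhu} Z. Zhu, H. Yu, and S. Lu, arXiv:gr-qc/0604116.
\bibitem{Passante} R. Passante, Phys. Rev. A {\bf 57}, 1590 (1998).
\bibitem{Martin} E. Mart\'in-Mart\'inez, I. Fuentes, and R. B. Mann, arXiv:1012.2208.
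\bibitem{Hu} J. Hu and H. Yu, arXiv:1203.5869.
\bibitem{Arya} N. Arya, D. J. Stargen, K. Lochan, and S. K. Goyal, arXiv:2406.13481.
\bibitem{Helstrom} C. W. Helstrom, {\it Quantum Detection and Estimation Theory} (Academic, New York, 1976).
\bibitem{Braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).
\bibitem{Tian} Z. Tian, J. Wang, H. Fan, and J. Jing, arXiv:1501.06676.
\bibitem{Zhao} Z. Zhao, Q. Pan, and J. Jing, arXiv:2007.13389.
\bibitem{Wang} H. Wang, J. Zhang, and H. Yu, arXiv:2503.11016.
\bibitem{Zheng} M. Zheng, B. Yang, and Z. Zhao, arXiv:2209.12690.
\bibitem{Jin} Y. Jin, arXiv:2607.16701.
\bibitem{Sekatski} P. Sekatski and M. Perarnau-Llobet, Quantum {\bf 6}, 869 (2022); arXiv:2107.04425.
\bibitem{Wu1} W. Wu, S.-Y. Bai, and J.-H. An, Phys. Rev. A {\bf 103}, L010601 (2021).
\bibitem{Wu2} W. Wu, Z. Peng, S.-Y. Bai, and J.-H. An, arXiv:2102.00609.
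\bibitem{Fujiwara} A. Fujiwara and H. Imai, J. Phys. A {\bf 41}, 255304 (2008).
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. {\bf 7}, 406 (2011).
\bibitem{Demkowicz} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X {\bf 7}, 041009 (2017).
\bibitem{Zhou} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. {\bf 9}, 78 (2018).
\bibitem{Araki} H. Araki and E. J. Woods, J. Math. Phys. {\bf 4}, 637 (1963).
\bibitem{Nualart} D. Nualart, {\it The Malliavin Calculus and Related Topics}, 2nd ed. (Springer, Berlin, 2006).
\bibitem{Arai} A. Arai and M. Hirokawa, J. Funct. Anal. {\bf 151}, 455 (1997).
\bibitem{Hasler} D. Hasler, B. Hinrichs, and O. Siebert, arXiv:2106.08659.
\bibitem{Fuchs} C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory {\bf 45}, 1216 (1999).
\end{thebibliography}

\end{document}
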